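\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
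\newcommand{\fm}{\mathfrak{m}}
\newcommand{\irr}{\mathfrak{f}}
\newcommand{\bos}{\mathsf{b}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\lam}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\coh}[1]{|#1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\pole}[1]{(\!(#1)\!)}
\newcommand{\nop}[1]{\mathopen{:}#1\mathclose{:}_{\irr}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Classification of irregular vertex algebras]
{Classification of irregular vertex algebras and irregular $\cW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every irregular vertex algebra is obtained from an ordinary
vertex algebra by exponentiating finitely many free fields.
This yields a classification, a Borcherds identity,
and a corrected operator product expansion.
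We then construct irregular vertex operator algebras of every rank for
the affine vertex algebras and $\cW$-algebras of all simple Lie algebras
at all non-critical levels.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Irregular singularities enter conformal field theory through the confluent
KZ equations \cite{JNS} and through the AGT correspondence for
asymptotically free theories \cite{G,GT}.
In both settings, highest weight vectors are replaced by coherent states.
These depend on parameters, and their vertex operators have
exponential singularities.

Ikeda and Shamoto \cite{IS} axiomatized such operators under the name
\textit{irregular vertex algebras}.
Their main results are analogues of Goddard's uniqueness theorem,
of associativity, and of the operator product expansion (OPE).
They constructed examples for the Heisenberg vertex algebra and,
at generic central charge, for the Virasoro vertex algebra.
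They expected examples for free field algebras, affine vertex algebras
and $\cW$-algebras as well.

In this paper we determine all irregular vertex algebras,
sharpen the OPE, and construct the expected examples.
These three results are described in
Sections \ref{intro class}, \ref{intro ope} and \ref{intro W}.

\subsection{Classification}\label{intro class}
An irregular vertex algebra for a vertex algebra $V$ is a $\cD$-module $\cU^\circ$
on a space $S$ of parameters $\lam=(\lam_j)$, with a coherent state $\coh{\lam}$
and vertex operators satisfying
\[
Y(\cA,z)\cB\in e^{\irr(z;\lam,\mu)}\cU^\circ_{\lam+\mu}\pole{z}
\qquad(\cA\in\cU^\circ_\lam,\ \cB\in\cU^\circ_\mu).
\]
The polynomial $\irr$ in $z^{-1}$ is called the irregularity.
The axioms, recalled in Section \ref{sec def}, do not mention free fields.
Nevertheless they force a free field realization.

Call finitely many vectors $u_j$ of a vertex algebra $\tV$ a \textit{free family}
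if the singular parts of their OPEs are scalar and their non-negative modes
are locally nilpotent. Put $\Phi_\lam=\exp(\sum_j\lam_ju_{j(-1)})$.
A subalgebra $V\subset\tV$ is \textit{saturated} if $\Phi_\lam\vac$ generates
$\Phi_\lam(\tV\otimes\C[\lam])$ over $V$ away from a hypersurface.

\begin{theorem}[Theorem \ref{classification}]
Up to isomorphism, irregular vertex algebras for $V$ on $S$ correspond bijectively to
pairs $(\tV,u)$, where $\tV\supset V$ is an ordinary vertex algebra and
$u$ is a free family in $\tV$ for which $V$ is saturated.
The correspondence is given by
\[
\cU^\circ=\Phi_\lam(\tV\otimes\C[\lam]),\qquad \coh{\lam}=\Phi_\lam\vac,
\]
with the vertex operation of $\tV$ applied to Taylor coefficients.
\end{theorem}

For the Heisenberg algebra, this construction is due to \cite[Section 5]{IS},
following \cite{NS}. The main new assertion is that it exhausts all
irregular vertex algebras.

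\subsection{Operator product expansions}\label{intro ope}
The classification gives a closed formula for any product of irregular
vertex operators (Corollary \ref{npoint}) and a Borcherds identity
(Theorem \ref{borcherds}). The latter implies the following.
Put $\cA_{[n]}\cB=\Res_z z^ne^{-\irr(z;\lam,\mu)}Y(\cA,z)\cB$.

\begin{theorem}[Theorem \ref{ope}]
In every irregular vertex algebra, and in the domain $|z|>|w|$,
\[
Y(\cA,z)Y(\cB,w)=e^{\irr(z-w;\lam,\mu)}
\Big(\sum_{n\ge0}\frac{Y(\cA_{[n]}\cB,w)}{(z-w)^{n+1}}
+\nop{Y(\cA,z)Y(\cB,w)}\Big).
\]
The last term, given in Definition \ref{nop}, is regular at $z=w$,
and its $n$-th Taylor coefficient there is $Y(\cA_{[-n-1]}\cB,w)$.
\end{theorem}

Our normally ordered product differs from that of \cite{IS}.
The change is necessary: with the earlier definition, the formula
fails already for one free boson (Remark \ref{counter}).

\subsection{Irregular affine vertex algebras and $\cW$-algebras}\label{intro W}
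Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, and let $f\in\g$ be nilpotent.
The universal $\cW$-algebra $\cW^k(\g,f)$ is the affine vertex algebra $V^k(\g)$
for $f=0$, and the principal $\cW$-algebra for $f$ principal.

\begin{theorem}[Theorem \ref{main W} and Proposition \ref{strict}]\label{intro main}
For every $\g$, $f$, $k\neq-h^\vee$ and $r\geq1$, there is an irregular vertex operator algebra
for $\cW^k(\g,f)$ on $S=\h^r$ with irregularity
\begin{equation}\label{irr formula}
\irr(z;\lam,\mu)=\frac1{k+h^\vee}\sum_{p,q=1}^r
(-1)^{p-1}\frac{(p+q-1)!}{p!\,q!}\frac{(\lam_p|\mu_q)}{z^{p+q}}.
\end{equation}
Its singular locus is contained in $H=\{\prod_{\alpha>0}\alpha(\lam_r)=0\}$,
and its fibers outside $H$ are simple $\cW^k(\g,f)$-modules.
If $f$ is zero or principal, the singular locus equals $H$.
\end{theorem}

For $f$ zero or principal, this proves the expectation of \cite{IS}
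with the definitions given there.
For other $f$ we do not prove that the singular locus is all of $H$,
so the definition must be relaxed slightly (Remark \ref{compare}).
The case $\g=\mathfrak{sl}_2$ covers the Virasoro algebra at every central charge.
Section \ref{sharp} shows why the critical level and the $C_2$-cofinite
quotients have to be excluded.

The closest earlier results concern the underlying modules.
Fedorov \cite{Fe} and Sun \cite[Theorem 3.6, Corollary 3.10]{S} identify
irregular Wakimoto modules with induced modules over affine Lie algebras.
Simplicity of the fibers is proved by Adamovi\'c and Pedi\'c Tomi\'c \cite{AP}
for $V^k(\mathfrak{sl}_2)$, and by Adamovi\'c and Yu \cite{AY} for the principal
$\cW$-algebra of $\mathfrak{sl}_3$.
In these cases we claim novelty only for the irregular vertex algebra structure.
Like these works and \cite[Theorem 6.6]{IS}, we use a filtration by weight.
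In place of explicit formulas for generators, we use a criterion on
$C_2$-algebras (Theorem \ref{density}), which we verify by means of Springer fibers.

\subsection{Notations}
Vertex algebras are purely even and graded by $\frac12\Z$.
Half-integers, which do not occur in \cite{IS}, are needed only for certain $\cW$-algebras.
Modules are weak modules. We use the standard identities of \cite{K} freely.

We set $\deg z=-1$ and $\partial^{(n)}=\partial^n/n!$.
The parts of a series with non-negative and with negative powers of $z$
are indicated by the subscripts $+$ and $-$.
The symbol $\iota_{z,w}$ means expansion in $|z|>|w|$.
We write $C_2(V)$ for the span of the $a_{(-2)}b$, and
$\cR(V)=V/C_2(V)$ for the $C_2$-algebra.
References to \cite{IS} are to its version of June 2019.

\section{Irregular vertex algebras}\label{sec def}
This section recalls the axioms and shows that the fiber at the origin
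is an ordinary vertex algebra.

\subsection{Definitions}
Let $\cO=\C[\lam_1,\dots,\lam_s]$ with $\deg\lam_j=-d_j$, $d_j\in\Z_{>0}$.
Let $S=\Spec\cO$, let $\fm$ be the ideal of the origin, and let $\cD$ be the ring of
differential operators on $S$.
For a $\cD$-module $M$, we denote by $M_\lam$, $M_\mu$ its copies in the indicated variables,
and by $M_{\lam+\mu}$ its pull-back under the addition $S^2\to S$.

An \textit{irregularity} is an element $\irr\in z^{-1}\C[\lam,\mu][z^{-1}]$ of degree zero
which is additive in $\lam$ and satisfies $\irr(z;\lam,\mu)=\irr(-z;\mu,\lam)$.
It is therefore bilinear in $\lam$ and $\mu$.
Products with $e^{\irr}$ are taken in completions at the origin of the parameter space.

\begin{definition}
Let $\cU^\circ$ be a graded $\cD$-module with a graded $V$-module structure commuting with $\cD$,
and let $\coh{\lam}\in\cU^\circ$ have degree zero.
Let $\cU_\cO$ be the submodule generated by $\coh{\lam}$ over $V$ and $\cO$,
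and put $\cU=\cD\,\cU_\cO$. These data form an \textit{envelope} of $V$ if:
\begin{itemize}
\item[(E1)] for some homogeneous $0\neq\delta\in\cO$, every element of
$\cU^\circ/\cU_\cO$ is killed by a power of $\delta$;
\item[(E2)] $\bigcap_n\fm^n\cU^\circ=0$;
\item[(E3)] the map $\Psi(v)=v_{(-1)}\coh{\lam}$ induces an isomorphism of $V$-modules from $V$
onto the image of $\cU_\cO$ in $\cU^\circ/\fm\cU^\circ$.
\end{itemize}
The \textit{singular locus} is the support of $\cU/\cU_\cO$.
\end{definition}

\begin{definition}[{\cite[Definition 3.12]{IS}}]
An \textit{irregular vertex algebra} for $V$ on $S$ consists of an envelope, an irregularity $\irr$,
a $\cD$-linear endomorphism $T$ of $\cU^\circ$ of degree one, and a degree-preserving map
\[
\cU^\circ_\lam\otimes_\C\cU^\circ_\mu\longrightarrow
e^{\irr(z;\lam,\mu)}\cU^\circ_{\lam+\mu}\pole{z},\qquad \cA\otimes\cB\mapsto Y(\cA,z)\cB,
\]
linear over the differential operators on $S^2$.
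Vertex operators are composed by extension of scalars. Put
\begin{equation}\label{PQ}
\begin{aligned}
P(z,w)&=\iota_{z,w}e^{-\irr(z-w;\lam,\mu)}\,Y(\cA,z)Y(\cB,w),\\
Q(z,w)&=\iota_{w,z}e^{-\irr(z-w;\lam,\mu)}\,Y(\cB,w)Y(\cA,z).
\end{aligned}
\end{equation}
The following axioms are required for all $\cA$ and $\cB$.
\begin{itemize}
\item (locality) $(z-w)^N(P-Q)=0$ for $N\gg0$.
\item (vacuum) $Y(\cA,z)\coh{\mu}\big|_{\mu=0}\in\cA+z\,\cU^\circ_\lam\jump{z}$.
\item (coherent state) $e^{-\irr}Y(\coh{\lam},z)\coh{\mu}\in\coh{\lam+\mu}+z\,\cU^\circ_{\lam+\mu}\jump{z}$.
\item (translation) $[T,Y(\cA,z)]=\partial_zY(\cA,z)$.
\item (compatibility) For $v\in V$, the operator $Y(\Psi(v),z)|_{\lam=0}$ agrees on $\cU$ with
the action of $v$, and $T\Psi(v)\equiv\Psi(Tv)\bmod\fm\cU^\circ$.
\end{itemize}
\end{definition}

\begin{remark}\label{compare}
Our formulation differs from \cite{IS} in two respects.

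(1) In \cite{IS}, completions are formed with a separated filtration $F$ such that
$F^N=\cU^\circ$ for some $N$ and $\fm F^n\subset F^{n+1}$. This implies (E2).
Conversely, under (E2), the filtration $F^n=\cO_{\leq-n}\cU^\circ$ meets the requirements of
\cite[Definition 3.1]{IS}. The choice of $F$ does not affect the axioms.
Indeed, the common exponential factor in each axiom acts as the identity on the associated graded module,
so it can be cancelled. What remains is an identity with uncompleted coefficients
(for locality, see \cite[Corollary 3.8]{IS}).
We therefore do not count $F$ as part of the structure.

(2) In \cite{IS}, the set $\{\delta=0\}$ must be exactly the singular locus.
We call an irregular vertex algebra \textit{strict} if $\delta$ can be chosen in this way.
The strict ones are thus those of \cite{IS}, and all general results below apply to them.
\end{remark}

\begin{definition}[{\cite[Definitions 2.7, 3.14]{IS}}]\label{IVOA}
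Suppose that $V$ has a conformal vector with modes $L_m$.
Suppose also that $S$ carries linear vector fields $D_m$ of degree $-m$ $(m\geq0)$ with
$D_0=\sum d_j\lam_j\partial_{\lam_j}$ and $[D_m,D_n]=(n-m)D_{m+n}$.
An irregular vertex algebra is an \textit{irregular vertex operator algebra} if $T=L_{-1}$
and there are operators $\cL_m=h_m+D_m$, $h_m\in\cO$, such that on $\cU$:
\begin{itemize}
\item[(C1)] $L_m\coh{\lam}=\cL_m\coh{\lam}$ for $m\geq0$;
\item[(C2)] $t^{m+1}\partial_t\mapsto\cL_m-L_m$ is a Lie algebra homomorphism;
\item[(C3)] $L_0-D_0$ is the grading, and $L_m-\cL_m$ is locally nilpotent for $m>0$;
\item[(C4)] $\big(z^{m+1}\partial_z+\sum_{i=0}^m\binom{m+1}{i+1}z^{m-i}D_i^\lam+D_m^\mu\big)\irr$
has no pole at $z=0$.
\end{itemize}
\end{definition}

\subsection{The central fiber}
We begin with a standard form of Taylor's formula.

\begin{lemma}\label{taylor}
Let $M$ be a $\cD$-module and let $m\mapsto\bar m$ be the projection to $M_0=M/\fm M$. Then
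\[
m\longmapsto m(\lam)=\sum_\alpha\frac{\lam^\alpha}{\alpha!}\,\overline{\partial^\alpha m}
\]
is $\cD$-linear and identifies the $\fm$-adic completion of $M$ with $M_0\jump{\lam}$.
\end{lemma}
\begin{proof}
Linearity follows from $\overline{\partial^\alpha\lam_jm}=\alpha_j\overline{\partial^{\alpha-e_j}m}$.
Multiplication gives a surjection $M_0\otimes\fm^n/\fm^{n+1}\to\fm^nM/\fm^{n+1}M$.
Its composite with the map induced by $m\mapsto m(\lam)$ is the identity.
Hence the latter map is bijective on each graded piece.
\end{proof}

Given an irregular vertex algebra, put $\tV=\cU^\circ/\fm\cU^\circ$.
By (E2) we regard $\cU^\circ$ as a submodule of $\tV\jump{\lam}$; in particular it is torsion free.
Likewise $\cU^\circ_{\lam+\mu}\subset\tV\jump{\lam,\mu}$, through $m\mapsto m(\lam+\mu)$.

\begin{proposition}\label{fiber}
Restriction to the origin makes $\tV$ a vertex algebra containing $V$ as a subalgebra.
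The operations $Y$ and $T$, and the action of $V$, are obtained by applying those of $\tV$
to Taylor coefficients. The subspace $\cU^\circ$ is stable under all modes of $\tV$.
\end{proposition}
\begin{proof}
Since $\irr(z;0,0)=0$, restriction gives a map $Y\colon\tV\otimes\tV\to\tV\pole{z}$.
By $\cD$-linearity,
\[
\partial_\lam^\alpha\partial_\mu^\beta\big(Y(\cA,z)\cB\big)\big|_{\lam=\mu=0}
=Y(\overline{\partial^\alpha\cA},z)\,\overline{\partial^\beta\cB}.
\]
So $Y$ acts coefficientwise. The same argument applies to $T$ and to the modes of $V$.

Embed $V$ in $\tV$ by (E3), so that $\vac$ is the value of $\coh{\lam}$ at the origin.
For $v\in V$, compatibility says that $Y(v,z)$ agrees on $\cU$ with the given action of $v$.
By (E1) and torsion freeness they agree on $\cU^\circ$, hence on $\tV$.
In particular $Y(\vac,z)=\mathrm{id}$, and the embedding respects all products.
Compatibility also gives $T\vac=0$.
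The remaining axioms of a vertex algebra are the restrictions to the origin of the
vacuum, translation and locality axioms.

Finally, $\irr(z;0,\mu)=0$ gives
$Y(\bar\cA,z)\cB=Y(\cA,z)\cB|_{\lam=0}\in\cU^\circ_\mu\pole{z}$, which is the last assertion.
\end{proof}

\section{Classification of irregular vertex algebras}
We first construct irregular vertex algebras from free fields,
and then prove that there are no others.

\subsection{Free families}
Let $\tV$ be a vertex algebra and let $u_j\in\tV_{d_j}$ for $1\leq j\leq s$.
Put $u(\lam)=\sum\lam_ju_j$ and $u(\lam,z)=Y(u(\lam),z)$.

\begin{definition}
We call $u=(u_j)$ a \textit{free family} if:
\begin{itemize}
\item[(a)] $u(\lam,z)_-u(\mu)=\irr(z;\lam,\mu)\vac$ for a scalar function $\irr$;
\item[(b)] for each $a\in\tV$, we have $(u(\lam,z)_-)^Na=0$ for $N\gg0$.
\end{itemize}
\end{definition}

Skew symmetry in $\tV$ shows that the function in (a) is an irregularity.
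Define power series in $\lam$ by
\[
E_\pm(\lam,z)=e^{u(\lam,z)_\pm},\qquad
\Phi_\lam=E_+(\lam,0)=e^{u(\lam)_{(-1)}},\qquad
\Delta(\lam,z)=E_-(\lam,-z).
\]
The operator $\Delta$ is a version of the one introduced by Li \cite{L1}.
Condition (b) says that $E_-(\lam,z)a$ is a polynomial in $\lam$ and $z^{-1}$.

\begin{lemma}\label{comm}
Assume \textup{(a)}. The operators $u_{j(n)}$ with $n\geq0$ commute with each other,
and so do those with $n<0$. For $a\in\tV$ we have
\begin{align}
Y(\Phi_\lam a,z)&=E_+(\lam,z)Y(a,z)E_-(\lam,z),\label{c1}\\
E_-(\lam,z)E_+(\mu,w)&=\iota_{z,w}e^{\irr(z-w;\lam,\mu)}E_+(\mu,w)E_-(\lam,z),\label{c2}\\
E_-(\lam,z)Y(a,w)&=\iota_{z,w}Y(E_-(\lam,z-w)a,w)E_-(\lam,z),\label{c3}\\
Y(a,z)E_+(\mu,w)&=E_+(\mu,w)\,\iota_{z,w}Y(E_-(\mu,w-z)a,z).\label{c4}
\end{align}
\end{lemma}
\begin{proof}
The commutator formula reads
\begin{align*}
[u(\lam,z)_-,Y(a,w)]&=\iota_{z,w}Y(u(\lam,z-w)_-a,w),\\
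[u(\lam,z)_+,Y(a,w)]&=-\iota_{w,z}Y(u(\lam,z-w)_-a,w).
\end{align*}
Exponentiating gives \eqref{c3} and \eqref{c4}.
For $a=u(\mu)$, the first right-hand side is $\iota_{z,w}\irr(z-w;\lam,\mu)$, which has only
non-negative powers of $w$. The second has only negative powers of $w$.
This gives the commutativity and \eqref{c2}.
Finally, \eqref{c1} follows by iterating
$Y(u(\lam)_{(-1)}a,z)=u(\lam,z)_+Y(a,z)+Y(a,z)u(\lam,z)_-$.
\end{proof}

Setting $w=0$ in \eqref{c4} gives
\begin{equation}\label{twist}
\Phi_\lam^{-1}Y(a,z)\Phi_\lam=Y(\Delta(\lam,z)a,z).
\end{equation}
We call the coefficients of the right-hand side the \textit{twisted modes} of $a$.
Write $E_+(\lam,z)=\Phi_\lam E'(\lam,z)$. Then $E'$ and its inverse are power series in $z$
with constant term $1$, whose coefficients are polynomials in $\lam$ and in the $u_{j(n)}$, $n<0$.
From \eqref{c1}, \eqref{c2} and \eqref{twist} we obtain
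\begin{equation}\label{master}
Y(\Phi_\lam a,z)\Phi_\mu b=e^{\irr(z;\lam,\mu)}\,\Phi_{\lam+\mu}E'(\lam,z)\,
Y(\Delta(\mu,z)a,z)\,E_-(\lam,z)b.
\end{equation}

\begin{corollary}\label{npoint}
Put $\tilde a_i=\prod_{j\neq i}E_-(\lam^j,z_j-z_i)a_i$.
In the domain $|z_1|>\dots>|z_n|$,
\begin{multline*}
Y(\Phi_{\lam^1}a_1,z_1)\cdots Y(\Phi_{\lam^n}a_n,z_n)
=\exp\Big(\sum_{i<j}\irr(z_i-z_j;\lam^i,\lam^j)\Big)\\
\times\prod_iE_+(\lam^i,z_i)\cdot Y(\tilde a_1,z_1)\cdots Y(\tilde a_n,z_n)\cdot\prod_iE_-(\lam^i,z_i).
\end{multline*}
\end{corollary}
\begin{proof}
Substitute \eqref{c1}. Then move every $E_+$ to the left and every $E_-$ to the right,
using \eqref{c2}--\eqref{c4}.
\end{proof}

\subsection{The construction}
\begin{definition}
Let $u$ be a free family in $\tV$. A graded subalgebra $V\subset\tV$ is \textit{saturated} if,
for some homogeneous $0\neq\delta\in\cO$, the vector $\vac$ generates $\tV\otimes\cO[\delta^{-1}]$
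over $\cO[\delta^{-1}]$ under the twisted modes of $V$.
\end{definition}

\begin{proposition}\label{construct}
Let $V\subset\tV$ be saturated. Then
\[
\cU^\circ=\Phi_\lam(\tV\otimes\cO)\subset\tV\jump{\lam},\qquad\coh{\lam}=\Phi_\lam\vac,
\]
with the coefficientwise operations $Y$ and $T$, is an irregular vertex algebra for $V$
with the irregularity given by \textup{(a)}.
\end{proposition}
\begin{proof}
We have $\partial_{\lam_j}\Phi_\lam=\Phi_\lam(\partial_{\lam_j}+u_{j(-1)})$ and
$[T,\Phi_\lam]=\Phi_\lam u(\lam)_{(-2)}$.
So $\cU^\circ$ is stable under $\cD$ and $T$.
It is stable under the modes of $\tV$ by \eqref{twist} and (b).
Condition (E1) is saturation, and (E2) is clear.
The fiber at the origin is $\tV$, and the image of $\cU_\cO$ in it is the $V$-submodule generated by $\vac$.
This gives (E3).

By \eqref{master} and (b), $Y$ takes values in $e^{\irr}\cU^\circ_{\lam+\mu}\pole{z}$.
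The case $a=b=\vac$ of \eqref{master} is the coherent state axiom.
The vacuum, translation and compatibility axioms hold coefficientwise.

For locality, take $\cA=\Phi_\lam a$ and $\cB=\Phi_\mu b$.
By Corollary \ref{npoint}, $P$ and $Q$ are obtained by placing
$Y(\tilde a,z)Y(\tilde b,w)$ and $Y(\tilde b,w)Y(\tilde a,z)$, respectively, between the same operators
$E_+(\lam,z)E_+(\mu,w)$ and $E_-(\lam,z)E_-(\mu,w)$.
By (b), $\tilde a$ and $\tilde b$ are polynomials in $\lam$, $\mu$ and $(z-w)^{-1}$.
A power of $z-w$ clears these denominators.
Locality in $\tV$, applied to finitely many pairs of vectors, then gives the axiom.
\end{proof}

\subsection{The classification theorem}
\begin{theorem}\label{classification}
Proposition \ref{construct} gives a bijection between the isomorphism classes of
\begin{itemize}
\item pairs $(\tV,u)$ of a vertex algebra $\tV\supset V$ and a free family $u$ for which $V$ is saturated, and
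\item irregular vertex algebras for $V$ on $S$.
\end{itemize}
The inverse is given by $\tV=\cU^\circ/\fm\cU^\circ$ and $u_j=\partial_{\lam_j}\coh{\lam}\big|_{\lam=0}$.
\end{theorem}
\begin{proof}
These formulas clearly recover $(\tV,u)$ from the construction.
Conversely, take any irregular vertex algebra and define $\tV$ and $u$ by them.
We use Proposition \ref{fiber} throughout.

\textit{The coherent state.}
Write $Y(\coh{\lam},z)\coh{\mu}=e^{\irr}G$, where $G$ is a power series in $z$ with constant term
$\coh{\lam+\mu}$. At $\lam=0$ we have $G=\coh{\mu}$.
The part of this identity that is linear in $\lam$ gives
\begin{equation}\label{linear}
u(\lam,z)_-\coh{\mu}=\irr(z;\lam,\mu)\coh{\mu},\qquad
u_{j(-1)}\coh{\mu}=\partial_{\mu_j}\coh{\mu}.
\end{equation}
The part of the first equation that is linear in $\mu$ is condition (a).
Hence Lemma \ref{comm} applies, and the second equation gives $\coh{\lam}=\Phi_\lam\vac$.

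\textit{Condition \textup{(b)}.}
Let $a\in\tV$ and lift it to $\cB\in\cU^\circ$.
Restricting $Y(\coh{\lam},z)\cB$ to $\mu=0$ and using \eqref{c1}, we find
$E_+(\lam,z)E_-(\lam,z)a\in\cU^\circ\pole{z}$.
Since $\cU^\circ$ is stable under $\cO$ and the modes of $\tV$, the operator $E'(\lam,z)^{-1}$
preserves $\cU^\circ\pole{z}$. Therefore
\begin{equation}\label{key}
\Phi_\lam E_-(\lam,z)a\in\cU^\circ\pole{z}.
\end{equation}
As $\Phi_\lam$ is invertible and independent of $z$, the series $E_-(\lam,z)a$ has a pole of finite order.
Its part of polynomial degree $N$ in $\lam$ is $(u(\lam,z)_-)^Na/N!$, which involves only
powers $z^{-n}$ with $n\geq N$. This part must vanish for $N\gg0$, which proves (b).

\textit{The module $\cU^\circ$.}
Put $M=\Phi_\lam(\tV\otimes\cO)$.
The coefficient of $z^0$ in \eqref{key} is $\Phi_\lam a$, so $M\subset\cU^\circ$.
By \eqref{twist} and (b), $M$ is stable under $V$, so $\cU_\cO\subset M$.
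Let $\cA\in\cU^\circ$. By (E1), $\delta^N\Phi_\lam^{-1}\cA$ is a polynomial in $\lam$ for some $N$.
Decompose $\Phi_\lam^{-1}\cA$ according to the degree in $\cO$.
Since $\delta$ is homogeneous and $\tV\otimes\cO$ is torsion free, only finitely many components are non-zero.
Thus $\cA\in M$, and $\cU^\circ=M$.

Now (E1) says that $V$ is saturated, and Proposition \ref{fiber} identifies all the operations
with those of Proposition \ref{construct}.
\end{proof}

\begin{corollary}
Irregular vertex algebras for $V$ with $\cU^\circ=\cU_\cO$
\textup{(}the non-singular ones of \cite{IS}\textup{)} correspond bijectively to free families in $V$.
\end{corollary}
\begin{proof}
If $\cU^\circ=\cU_\cO$, then $\tV=V$ by (E3).
If $\tV=V$, then $\Delta(\lam,z)$ is invertible on $V\otimes\cO[z^{-1}]$.
Hence every mode is an $\cO$-linear combination of twisted modes, and $V$ is saturated with $\delta=1$.
\end{proof}

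This applies to any vertex algebra freely generated by fields with scalar OPEs.
One may take for the $u_j$ any homogeneous linear combinations of derivatives of the generators,
of positive integral weight. Their non-negative modes act as derivations with constant coefficients
on a polynomial ring, so (b) holds.

\section{Borcherds identity and operator product expansions}
In this section we fix an irregular vertex algebra and elements
$\cA\in\cU^\circ_\lam$, $\cB\in\cU^\circ_\mu$, with $P$ and $Q$ as in \eqref{PQ}.

\subsection{Borcherds identity}
For $n\in\Z$ put
\[
\cA_{[n]}\cB=\Res_zz^ne^{-\irr(z;\lam,\mu)}Y(\cA,z)\cB\in\cU^\circ_{\lam+\mu}.
\]
It vanishes for $n\gg0$.

\begin{theorem}\label{borcherds}
For all $m,n\in\Z$,
\[
\Res_zz^m\big(\iota_{z,w}(z-w)^nP-\iota_{w,z}(z-w)^nQ\big)
=\sum_{j\geq0}\binom mjw^{m-j}\,Y(\cA_{[n+j]}\cB,w).
\]
\end{theorem}
\begin{proof}
For $a,b\in\tV$ and $g\in\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$, the Borcherds identity of $\tV$ is
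\begin{multline*}
\Res_z\big(\iota_{z,w}g\,Y(a,z)Y(b,w)-\iota_{w,z}g\,Y(b,w)Y(a,z)\big)\\
=\Res_x\iota_{w,x}g(w+x,w)\,Y(Y(a,x)b,w).
\end{multline*}
Every Taylor coefficient of $z^m(z-w)^ne^{-\irr(z-w;\lam,\mu)}$ in $(\lam,\mu)$ is such a function $g$.
By Proposition \ref{fiber}, the coefficient of a monomial in $(\lam,\mu)$ in the asserted formula
is a finite sum of these identities.
\end{proof}

\subsection{Normally ordered product and operator product expansion}
\begin{definition}\label{nop}
We set $\nop{Y(\cA,z)Y(\cB,w)}=P(z,w)_++Q(z,w)_-$, where the subscripts refer to powers of $z$.
\end{definition}

Fix a monomial in $(\lam,\mu)$ and apply its coefficient to a vector of $\tV$.
Then $P$ gives an element of $\tV\pole{z}\pole{w}$, and $Q$ gives one of $\tV\pole{w}\pole{z}$.
Hence $P_++Q_-$ gives an element of $\tV\jump{z,w}[z^{-1},w^{-1}]$.
In this sense the normally ordered product is regular at $z=w$.

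\begin{theorem}\label{ope}
We have
\[
P(z,w)=\sum_{n\geq0}\iota_{z,w}\frac{Y(\cA_{[n]}\cB,w)}{(z-w)^{n+1}}+\nop{Y(\cA,z)Y(\cB,w)},
\]
where the sum is finite. Moreover, for $n\geq0$,
\[
\partial_z^{(n)}\nop{Y(\cA,z)Y(\cB,w)}\,\big|_{z=w}=Y(\cA_{[-n-1]}\cB,w).
\]
\end{theorem}
\begin{proof}
Take $n=0$ in Theorem \ref{borcherds}, multiply by $z^{-m-1}$, and sum over $m\geq0$.
This shows that $(P-Q)_-$ equals the displayed sum.
The first formula follows from $P=(P-Q)_-+P_++Q_-$.

For the second, take $m=0$ and replace $n$ by $-n-1$.
Then use the identities
$\Res_z\iota_{z,w}(z-w)^{-n-1}P=\partial_z^{(n)}P_+|_{z=w}$ and
$-\Res_z\iota_{w,z}(z-w)^{-n-1}Q=\partial_z^{(n)}Q_-|_{z=w}$.
\end{proof}

\begin{remark}\label{counter}
The product of \cite[Definition 4.7]{IS} is formed by removing $e^{\irr(z;\lam,\cdot)}$ from $Y(\cA,z)$
and splitting the remaining field into its two parts.
With that product, the OPE of \cite[Theorem 4.10]{IS} does not hold.

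Take one boson with $[a_m,a_n]=m\delta_{m+n,0}$ and $u=a_{-1}\vac$, so that $\irr=\lam\mu/z^2$.
Let $\cA=\coh{\lam}$ and $\cB=\coh{\mu}$. Then $\cA_{[n]}\cB=0$ for $n\geq0$, and
$P\vac=e^{\lam a(z)_++\mu a(w)_+}\vac$.
The product of \cite{IS} applied to $\vac$ is
\[
\Big(\iota_{z,w}e^{\lam\mu((z-w)^{-2}-z^{-2})}\,P\vac\Big)_+,
\]
and the OPE asserts that this equals $P\vac$.
But the exponential is $1+2\lam\mu wz^{-3}+O(w^2)$.
The coefficient of $\lam^2\mu z^0w$ in the difference is therefore $2a_{-4}\vac\neq0$.
\end{remark}

\section{Saturated vertex subalgebras}\label{sec sat}
By Theorem \ref{classification}, constructing examples amounts to proving saturation.
This section reduces saturation to a statement about $C_2$-algebras.

\subsection{Heisenberg families}
Let $\h$ be a finite-dimensional space with a non-degenerate symmetric form, and let $K\neq0$.
Let $\pi$ be the Heisenberg vertex algebra with
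$[\bos(\xi)_m,\bos(\eta)_n]=mK(\xi|\eta)\delta_{m+n,0}$.
Let $\tV=\pi\otimes\cG$, where $\cG$ is a non-negatively graded vertex algebra.

Fix $r\geq1$ and put $S=\h^r$. From now on $\lam_j$ denotes the $j$-th component of $\lam\in\h^r$,
and its coordinates have degree $-j$. The family
\begin{equation}\label{heis u}
u(\lam)=\sum_{j=1}^r\frac1{jK}\,\bos(\lam_j)_{-j}\vac
\end{equation}
is free. Its irregularity is \eqref{irr formula} with $K$ in place of $k+h^\vee$.
Conjugation by $\Phi_\lam$ as in \eqref{twist} adds $(\lam_n|\xi)$ to $\bos(\xi)_n$,
where $\lam_n=0$ unless $1\leq n\leq r$.
Accordingly, $\Delta(\lam,z)$ acts on monomials by the substitution
\begin{equation}\label{subst}
\bos(\xi)_{-n-1}\longmapsto\bos(\xi)_{-n-1}+\sum_{j=1}^r(\lam_j|\xi)\,\partial_z^{(n)}z^{-j-1}
\qquad(n\geq0).
\end{equation}

Let $R$ be a commutative $\cO$-algebra, and write $M_R=R\otimes_\C M$ for any vector space $M$.
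Twisted modes act on $M_R$ for every $\tV$-module $M$.
Let $\tau$ be the automorphism of the vertex algebra $\tV_R$ that fixes $\cG$ and adds
$(\lam_r|\xi)\vac$ to $\bos(\xi)_{-1}\vac$.
On monomials it adds $(\lam_r|\xi)$ to each $\bos(\xi)_{-1}$ and leaves the other factors unchanged.

\subsection{A criterion for saturation}
Let $I\subset\cR(\tV)$ be the ideal of elements of positive weight.
For a graded subalgebra $V\subset\tV$, consider the following condition:
\begin{itemize}
\item[$(*)_R$] The composite $V_R\xrightarrow{\ \tau\ }\tV_R\to(\cR(\tV)/I^2)_R$ is surjective.
\end{itemize}
It is preserved by any change of rings $R\to R'$.

\begin{lemma}\label{approx}
If $(*)_R$ holds, then $\tV_R=\tau(V_R)+(\tV_{>d})_R$ for every $d\geq0$.
\end{lemma}
\begin{proof}
We omit the subscript $R$ and put $V'=\tau(V)$, a vertex subalgebra of $\tV$.
Let $C$ be spanned by all $a_{(-2)}b$, and by the $a_{(-1)}b$ with $a,b\in\tV_{>0}$.
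The hypothesis says $\tV=V'+C$. So it suffices to prove $C\subset V'+\tV_{>d}$.

This is clear for $d=0$. Let $d>0$. By induction, $\tV=V'+\tV_{\geq d}$.
Given $a$ and $b$, choose $a',b'\in V'$ congruent to them modulo $\tV_{\geq d}$.
As all weights are non-negative, $a'_{(-2)}b'-a_{(-2)}b\in\tV_{\geq d+1}$.
If $a,b\in\tV_{>0}$, then also $b'\in\tV_{>0}$, and
\[
a'_{(-1)}b'-a_{(-1)}b=(a'-a)_{(-1)}b'+a_{(-1)}(b'-b)\in\tV_{>d}.
\]
This completes the induction.
\end{proof}

\begin{theorem}\label{density}
Assume $(*)_R$, and let $M$ be a graded $\tV$-module whose grading is bounded below.
On any finite subset of $M_R$, every mode of $\tV$ agrees with an $R$-linear combination
of twisted modes of $V$.

In particular, an $R$-submodule of $M_R$ is stable under the twisted modes of $V$ if and only if
it is stable under $\tV$. If $R=\cO[\delta^{-1}]$ with $\delta\neq0$ homogeneous, then $V$ is saturated.
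\end{theorem}
\begin{proof}
We work in $\tV_R[z^{\pm1/2}]$. For $a$ of weight $d$, put $[a]=z^{(r+1)d}a$, and extend this linearly.
Let $\Lambda$ be the $R[z]$-span of all $[a]$, and let $\Lambda_{>p}$ be that of the $[a]$ with $a\in\tV_{>p}$.
Let $\mathcal V$ be the $R[z^{\pm1/2}]$-span of $\Delta(\lam,z)V$.

In \eqref{subst}, a factor of weight $n+1$ is replaced by a multiple of $z^{-j-n-1}$. We have
\[
(r+1)(n+1)-(j+n+1)=r(n+1)-j\geq0,
\]
with equality only for $n=0$ and $j=r$. Hence, for $v\in V_d$,
\[
z^{(r+1)d}\Delta(\lam,z)v\in[\tau v]+z\Lambda.
\]
Lemma \ref{approx} now gives $\Lambda=(\mathcal V\cap\Lambda)+\Lambda_{>p}+z\Lambda$
for every integer $p\geq1$. The first two summands are stable under $z$. By iteration,
\begin{equation}\label{dense}
\Lambda=(\mathcal V\cap\Lambda)+\Lambda_{>p}+z^p\Lambda.
\end{equation}

Let $a\in\tV_d$ and $n\in\Z$, and put $t=n-(r+1)d$.
By \eqref{dense}, write $[a]=\phi+\psi$ with $\phi\in\mathcal V$ and $\psi\in\Lambda_{>p}+z^p\Lambda$. Then
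\[
a_{(n)}=\Res_zz^tY(\phi,z)+\Res_zz^tY(\psi,z).
\]
The first term is a combination of twisted modes of $V$.
Each term of $\psi$ has the form $z^m[b]$ with $b$ of weight $e$ and $re+m\geq p$.
It contributes an operator that changes the grading of $M$ by $-re-m-t-1\leq-p-t-1$.
For $p\gg0$, such operators kill the given finite set. This proves the first assertion.

The second follows because twisted modes are $R$-linear combinations of modes of $\tV$.
For the last, take $M=\tV$.
\end{proof}

\section{Irregular $\cW$-algebras}
We now verify $(*)_R$ for all $\cW$-algebras and prove Theorem \ref{intro main}.

\subsection{Free field realization}\label{ffr}
Let $\g$ be simple, with normalized invariant form $(\,|\,)$ and adjoint group $G$.
Let $f\in\g$ be nilpotent, and let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be its Dynkin grading,
so that $f\in\g_{-1}$. Put $G_{>0}=\exp\g_{>0}$, $K=k+h^\vee\neq0$ and $V=\cW^k(\g,f)$.

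Let $\cS_f$ be the Slodowy slice.
The action map $G_{>0}\times\cS_f\to f+\g_{\geq-1/2}$ is an isomorphism \cite[Lemma 2.1]{GG}.
We denote the resulting projection by $\sigma\colon f+\g_{\geq-1/2}\to\cS_f$.

Choose a triangular decomposition $\g_0=\fn_0^-\oplus\h\oplus\fn_0$.
Put $\fb_0=\h\oplus\fn_0$, $\fb_0^-=\h\oplus\fn_0^-$ and $N_0=\exp\fn_0$.
Let $\cG$ be the tensor product of the $\beta\gamma$-system of $N_0$, with weights $(1,0)$,
and the neutral free fields $F(\g_{1/2})$ of weight $\frac12$.
With $\pi$ as in Section \ref{sec sat}, put $\tV=\pi\otimes\cG$.
We use the following known facts.

\begin{itemize}
\item[(W1)] The Miura map $V\to V^{\kappa}(\g_0)\otimes F(\g_{1/2})$ is a graded embedding,
where $\kappa$ is $K(\,|\,)$ plus the critical form of $\g_0$.
We have $\cR(V)=\C[\cS_f]$, and the induced map of $C_2$-algebras is the pull-back along
$\g_{-1/2}\oplus\g_0\ni s\mapsto\sigma(f+s)$ \cite{KW1,N}.
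\item[(W2)] The Wakimoto realization is a graded embedding of $V^\kappa(\g_0)$ into
the tensor product of $\pi$ and the $\beta\gamma$-system.
On $C_2$-algebras it is the pull-back along the moment map
$N_0\times\fb_0^-\to\g_0$, $(n,y)\mapsto\Ad(n)y$.
Here $\bos(\xi)_{-1}\vac$ corresponds to the function $(\xi|y)$ \cite[Chapters 5--7]{Fr}.
\item[(W3)] The composite embedding $V\subset\tV$ (see also \cite{Ge}) sends the conformal vector to
\[
\omega_\cG+\frac1{2K}\sum_i\bos(\xi_i)_{-1}^2\vac+\bos(\varrho)_{-2}\vac
\]
for some $\varrho\in\h$. Here $(\xi_i)$ is an orthonormal basis, and $\omega_\cG$ is the standard
conformal vector of $\cG$ \cite[Section 3]{KW2}, \cite[Section 6.2]{Fr}.
\end{itemize}

Thus $\cR(\tV)=\C[X]$ with $X=N_0\times\fb_0^-\times\g_{-1/2}$.
The ideal $I$ defines $N_0\times\{0\}\times\{0\}$, and $\cR(V)\to\cR(\tV)$ is the pull-back along
\[
p\colon X\longrightarrow\cS_f,\qquad p(n,y,\phi)=\sigma(f+\phi+\Ad(n)y).
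\]

\subsection{Choice of the Borel subalgebra}
The position of $\fb_0$ relative to $f$ has not yet been specified.

\begin{lemma}\label{finite}
There is a Borel subalgebra $\fb_0\subset\g_0$ for which the morphism
$\fb_0\to\cS_f$, $s\mapsto\sigma(f+s)$, is finite.
\end{lemma}
\begin{proof}
Let $\C^*$ act on $\g_j$ with weight $2+2j$.
This action fixes $f$ and contracts both $\fb_0$ and $\cS_f$, and the morphism is equivariant.
By the graded Nakayama lemma, it suffices to find $\fb_0$ for which the cone
$\{s\in\fb_0\mid\sigma(f+s)=f\}$ is $\{0\}$.

Let $\mathrm{Fl}$ be the flag variety of $\g_0$, and put
\[
\mathcal I=\{(\fb,s)\mid\fb\in\mathrm{Fl},\ s\in\fb,\ \sigma(f+s)=f\}.
\]
For $(\fb,s)\in\mathcal I$ there is a unique $g\in G_{>0}$ with $\Ad(g)(f+s)=f$,
and it depends algebraically on $s$.
The involution of $\g$ acting by $(-1)^{2j}$ on $\g_j$ fixes $f$ and $f+s$. By uniqueness it fixes $g$.
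Hence $g\in\exp\fl_{>0}$, where $\fl=\bigoplus_{j\in\Z}\g_j$ is reductive.

The Borel subalgebra $\Ad(g)(\fb\oplus\fl_{<0})$ of $\fl$ contains $f$.
It lies in a unique conjugate of the parabolic subalgebra $\fl_{\leq0}$, namely $\Ad(g)\fl_{\leq0}$.
So it determines $g$, and then also $\fb$ and $s$.
We have thus obtained an injective morphism from $\mathcal I$ to the Springer fiber of $f$ in $\fl$.
That fiber has dimension $\frac12(\dim\fl^f-\operatorname{rank}\fl)$ \cite[Section 3.3]{CG}.
Since $f$ is even in $\fl$, we have $\dim\fl^f=\dim\g_0$. Therefore
\[
\dim\mathcal I\leq\tfrac12(\dim\g_0-\operatorname{rank}\g_0)=\dim\mathrm{Fl}.
\]
A general fiber of $\mathcal I\to\mathrm{Fl}$ is then finite. Being a cone, it is $\{0\}$.
\end{proof}

We fix such a $\fb_0$ in Section \ref{ffr}; any choice will do if $f$ is zero or principal.
Note that $\h$ is a Cartan subalgebra of $\g$. Put $\delta=\prod_{\alpha>0}\alpha(\lam_r)$,
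the product being over the positive roots of $\g$.

\begin{proposition}\label{star}
The embedding $V\subset\tV$ satisfies $(*)_R$ for $R=\cO[\delta^{-1}]$.
\end{proposition}
\begin{proof}
Let $\h^{\mathrm{reg}}$ be the set of regular elements of $\h$.
Let $Z\subset\h^{\mathrm{reg}}\times X$ consist of the points $(\chi,(n,\chi,0))$,
and let $Z'$ be its first infinitesimal neighborhood.
The automorphism $\tau$ translates $y$ by $\chi=\lam_r$.
It therefore suffices to prove that
\[
\mathrm{id}\times p\colon Z'\longrightarrow\h^{\mathrm{reg}}\times\cS_f
\]
is a closed immersion. We show that it is finite, injective on closed points, and injective on tangent spaces.

The map $(\chi,n)\mapsto\Ad(n)\chi$ identifies $Z$ with $\h^{\mathrm{reg}}+\fn_0$.
By Lemma \ref{finite}, $\fb_0\to\h\times\cS_f$ is finite.
Hence $Z$, and so $Z'$, is finite over $\h^{\mathrm{reg}}\times\cS_f$.

Let $B'$ be the Borel subgroup with Lie algebra $\fb_0\oplus\g_{<0}$.
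The elements $f+\Ad(n)\chi$ lie in $\chi+\fn_0+\g_{<0}$, which is the $B'$-orbit of $\chi$.
The centralizer of $\chi$ is the maximal torus of $B'$.
So any element of $G$ that conjugates one of these elements to another lies in $B'$.
Since $G_{>0}\cap B'=\{1\}$, the map is injective on closed points.

It remains to show that $dp$ is injective at $(n,\chi,0)$.
The differential of $(n,y)\mapsto\Ad(n)y$ there is bijective, because $[\fn_0,\chi]=\fn_0$.
Put $s=\Ad(n)\chi$. The kernel of $d\sigma$ at $f+s$ is $[\g_{>0},f+s]$.
Let $0\neq x\in\g_{>0}$, and let $x_j$ be its component of highest degree.
The component of degree $j$ of $[x,f+s]$ is $[x_j,s]$.
It is non-zero, since $\ad s$ is invertible on $\g_j$.
Thus the kernel of $d\sigma$ meets $\g_{-1/2}\oplus\g_0$ trivially.
\end{proof}

\subsection{Irregular vertex operator algebra structure}
Let $D_m$ be the linear vector field on $\h^r$ with $D_m\lam_j=j\lam_{j+m}$.
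These vector fields satisfy the requirements of Definition \ref{IVOA}.

\begin{theorem}\label{main W}
For the family \eqref{heis u}, $\cU^\circ=\Phi_\lam(\tV\otimes\cO)$ is an irregular vertex operator algebra
for $\cW^k(\g,f)$, with irregularity \eqref{irr formula} and with $\delta$ as above in \textup{(E1)}.
Its fiber at every point with $\lam_r$ regular is a simple $\cW^k(\g,f)$-module.
\end{theorem}
\begin{proof}
By Proposition \ref{star} and Theorem \ref{density}, $V$ is saturated.
Proposition \ref{construct} then gives an irregular vertex algebra.
The module $\tV$ is the polynomial representation of a Weyl algebra, so it is simple over $\tV$.
Theorem \ref{density} with $R=\C$ gives the simplicity of the fibers.

The conformal structure is checked along the lines of \cite[Section 5.4]{IS}.
By (W3), $L_{-1}=T$ and $L_0$ is the grading on $\tV$. Put
\[
h_m=\frac1{2K}\sum_{i+j=m}(\lam_i|\lam_j)-(m+1)(\varrho|\lam_m).
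\]
For $m\geq0$ we have
\[
\Phi_\lam^{-1}L_m\Phi_\lam=L_m+h_m+\frac1K\sum_{j}\bos(\lam_j)_{m-j},\qquad
\Phi_\lam^{-1}D_m\Phi_\lam=D_m+\frac1K\sum_{j>m}\bos(\lam_j)_{m-j}.
\]
Since $\bos(\xi)_0=0$ on $\tV$, it follows that
\[
\Phi_\lam^{-1}(L_m-\cL_m)\Phi_\lam=L_m-D_m+\frac1K\sum_{j<m}\bos(\lam_j)_{m-j}.
\]
This operator kills $\vac$, which is (C1). For $m=0$ it is the grading of $\tV\otimes\cO$.
For $m>0$, the term $D_m$ is locally nilpotent on $\cO$ and the other terms lower the weight in $\tV$.
This proves (C3).

The operator $[\cL_m,\cL_n]-(n-m)\cL_{m+n}$ is multiplication by a function.
It kills $\coh{\lam}$, by (C1) and because the $L_m$ commute with $\cD$.
Hence it is zero, and (C2) follows.

For (C4), write $Y(\coh{\lam},z)\coh{\mu}=e^{\irr}G$. The commutator formula and (C1) give
\[
e^{\irr}L_mG=\Big(z^{m+1}\partial_z+\sum_{i=0}^m\binom{m+1}{i+1}z^{m-i}\cL_i^\lam+\cL_m^\mu\Big)(e^{\irr}G).
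\]
After cancelling $e^{\irr}$, we see that the function in (C4), multiplied by $G$, has no pole at $z=0$.
Since $G=\coh{\lam+\mu}+O(z)$, the function itself has none.
\end{proof}

The same proof of simplicity applies when $\pi$ is replaced by a Fock module
of arbitrary highest weight.

\subsection{The singular locus}
\begin{proposition}\label{strict}
If $f$ is zero or principal, the singular locus is exactly $\{\delta=0\}$.
Hence the irregular vertex algebra of Theorem \ref{main W} is strict.
\end{proposition}
\begin{proof}
Identify $\cU^\circ$ with $\tV\otimes\cO$ through $\Phi_\lam$, so that $V$ acts by twisted modes.
The vectors $\bos(\xi)_{-1}\vac$ lie in $\cU$, being derivatives of the coherent state along $\lam_1$.
Suppose that they all lie in the localization of $\cU_\cO$ at a point $\lam^o$.
We must show that $\chi=\lam_r^o$ is regular.

\textit{Leading terms.}
For homogeneous $a\in\tV$, define the order of $z^{-n}a$ to be $n$ plus the weight of $a$.
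We claim that $V$ has homogeneous strong generators $v^i$ of positive weight with
\begin{equation}\label{lead}
\Delta(\lam,z)v^i=z^{-n_i}s_i+(\text{terms of smaller order})+(\text{multiples of }\vac).
\end{equation}
Here $s_i\in\tV_{\epsilon_i}\otimes\cO$ with $\epsilon_i\in\{0,1\}$, and the last terms are needed only if $\epsilon_i=1$.

If $f$ is principal, then $X=\h$. Let $v^i$ lift the basic Weyl group invariants $P_i$, of degrees $e_i$.
Each replacement in \eqref{subst} raises the order by $j\leq r$,
and a term not proportional to $\vac$ arises from at most $e_i-1$ replacements.
So \eqref{lead} holds with $n_i=(r+1)(e_i-1)$ and $s_i=\bos(dP_i(\lam_r))_{-1}\vac$.

If $f=0$, then $\g_0=\g$ and $\tV_0=\C[N_0]$. By (W2), the current $x\in\g$ satisfies
\[
\Delta(\lam,z)x=x+\sum_jz^{-j-1}(\Ad(n)\lam_j|x).
\]
For $x\in\fb_0$ the sum is a multiple of $\vac$, and we take $n_x=0$, $s_x=x$.
For $x\in\fn_0^-$ we take $n_x=r+1$, $s_x=(\Ad(n)\lam_r|x)$.
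Letting $x$ run through bases of $\fb_0$ and $\fn_0^-$ proves the claim.

In both cases the classes $\bar s_i\in\C[X]\otimes\cO$ form a coordinate system on $X$ when $\lam_r$ is regular.
For $f$ principal, this is because the Jacobian of the $P_i$ is a non-zero multiple of $\delta$.
For $f=0$, the $\bar s_i$ are the coordinates of $\Ad(n)\lam_r-\lam_r\in\fn_0$
and of $\Ad(n)y\in\g/\fn_0$.

\textit{A basis of $\cU_\cO$.}
By \eqref{lead}, the twisted mode $v^i_{(n)}$ maps $\vac$ into $\cO\vac$ for $n\geq n_i$.
Filter $\cU_\cO$ by assigning to a product of twisted modes of generators
the sum of the weights of those generators.
The commutator of modes of $v^i$ and $v^j$ is a sum of modes of states whose weight is smaller
than the sum of the weights of $v^i$ and $v^j$.
So the modes commute on the associated graded module, and those with $n\geq n_i$ kill its generator.
Hence $\cU_\cO$ is spanned by the ordered monomials in the $v^i_{(n_i-m-1)}$, $m\geq0$, applied to $\vac$.

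By \eqref{lead}, the component of highest weight of such a monomial is the corresponding monomial in the
$s_{i(-m-1)}$. These components are linearly independent over $\cO$.
Indeed, the associated graded algebra of $\tV$ for Li's filtration \cite{L2} is the coordinate ring of the arc space of $X$.
The symbols of the components are, up to non-zero constants, distinct monomials in the derivatives of the coordinates $\bar s_i$.

\textit{Conclusion.}
Express $\bos(\xi)_{-1}\vac$ through this basis, with coefficients regular at $\lam^o$.
Since highest components cannot cancel, only monomials of highest weight at most one occur.
Take components of weight one, reduce modulo $C_2(\tV)$, and evaluate at $\lam^o$.
We find that every function $(\xi|y)$ on $X$ is a polynomial in the $\bar s_i|_{\lam^o}$.

If $f$ is principal, the $dP_i(\chi)$ must then span $\h$, so $\chi$ is regular.
If $f=0$, suppose $\alpha(\chi)=0$ for a positive root $\alpha$ with $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$.
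Consider the curve $n=\exp(te_\alpha)$, $y=f_\alpha-th_\alpha$.
On it $\Ad(n)\chi=\chi$ and $\Ad(n)y\equiv f_\alpha\bmod\fn_0$, so all $\bar s_i|_{\lam^o}$ are constant.
But $(h_\alpha|y)$ is not constant, a contradiction.
\end{proof}

\subsection{Two obstructions}\label{sharp}
The first obstruction concerns the critical level.
For $f=0$, the coherent state of Theorem \ref{main W} satisfies
\begin{equation}\label{whit}
\fn_0[t]\coh{\lam}=t^{r+1}\g[t]\coh{\lam}=0,\qquad
(\xi t^j)\coh{\lam}=(\lam_j|\xi)\coh{\lam}\quad(\xi\in\h,\ j\geq0).
\end{equation}

\begin{proposition}
No envelope of $V^{-h^\vee}(\g)$ on $\h^r$ satisfies \eqref{whit}.
\end{proposition}
\begin{proof}
By \eqref{whit}, the Segal--Sugawara operator $S_{2r}$ multiplies $\coh{\lam}$ by $\frac12(\lam_r|\lam_r)$.
At the critical level $S_{2r}$ is central, so it acts by this function on $\cU_\cO$.
By (E1) and torsion freeness, it does so on $\cU^\circ$.
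This contradicts the fact that $S_{2r}$ commutes with $\cD$.
\end{proof}

The second concerns quotients of the universal algebras.

\begin{proposition}\label{lisse}
Let $V$ be a $C_2$-cofinite vertex operator algebra with $V=\bigoplus_{n\in\Z_{\geq0}}V_n$ and $V_0=\C\vac$.
Then every irregular vertex operator algebra for $V$ has $\irr=0$.
\end{proposition}
\begin{proof}
By \cite[Theorem 2.7]{M}, $L_0$ is locally finite on every weak $V$-module.
By (C3), $L_0^n\coh{\lam}=D_0^n\coh{\lam}$ for all $n$.
So $\coh{\lam}\in\tV\jump{\lam}$ is annihilated by a non-zero polynomial in $D_0$,
and is therefore a polynomial in $\lam$.
Comparing degrees in $\mu$ in the first equation of \eqref{linear} gives $\irr=0$.
\end{proof}

\begin{corollary}
The simple Virasoro vertex operator algebra of central charge $c$ admits an irregular vertex operator algebra
with $\irr\neq0$ if and only if $c$ is not of the form $1-6(p-q)^2/pq$ with coprime integers $p,q\geq2$.
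\end{corollary}
\begin{proof}
For the listed values it is $C_2$-cofinite, and otherwise it equals the universal Virasoro algebra \cite{A}.
The latter is the principal $\cW$-algebra of $\mathfrak{sl}_2$, with $c=13-6(K+K^{-1})$.
Every $c$ arises from some $K\neq0$.
Apply Proposition \ref{lisse} in the first case, and Theorem \ref{main W} and Proposition \ref{strict} in the second.
\end{proof}

\section*{Concluding remarks}
Theorem \ref{classification} turns the existence problem for irregular vertex algebras
into a question about embeddings of ordinary vertex algebras.
Theorem \ref{density} uses only the $C_2$-algebras of such an embedding,
which is why no genericity assumption on the level appears in Theorem \ref{main W}.

One point remains open. When $f$ is neither zero nor principal, we have shown that the singular locus
lies in the union of the root hyperplanes, but not that it equals this union.
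The proof of Proposition \ref{strict} uses a monomial basis of $\cU_\cO$,
and we do not have such a basis in general.

\end{document}
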